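\documentclass{amsart}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}

\begin{document}

\title[A short proof for 7-cores with prescribed BG-rank]
{A Short Proof of the Berkovich--Yesilyurt Theorems on 7-cores with Prescribed BG-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_7(n)$ count the $7$-cores of $n$. Berkovich and Yesilyurt proved
several inequalities and linear relations for these numbers, among them
\[
a_7(2n+2)\geq 2a_7(n),\qquad a_7(4n+6)\geq 10a_7(n),
\]
and they found positive eta-quotient representations for the generating
functions of $7$-cores with BG-rank $0$ and $1$. Their proofs rest on six of
Ramanujan's modular equations of degree seven. We obtain both of their
theorems from one cyclically symmetric formula, which we prove by comparing
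two quadratic polynomials at three points. No modular equation of degree
seven is assumed, and no modular forms, elliptic integrals or estimates are
used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi=(\pi_1,\pi_2,\ldots,\pi_r)$ be a partition of $n$, with parts in
nonincreasing order. Its BG-rank is
\[
\text{BG-rank}(\pi):=\sum_{j:\ \pi_j\text{ odd}}(-1)^{j+1},
\]
an integer of the same parity as $n$. We call $\pi$ a $7$-core if none of its
rim hooks has length $7$. Write $a_7(n)$ for the number of $7$-cores of $n$,
and $a_{7,j}(n)$ for the number of these with BG-rank $j$. With
$E(q):=\prod_{n\geq1}(1-q^n)$, one has \cite{GKS}
\begin{equation}
F(q):=\sum_{n\geq0}a_7(n)q^n=\frac{E^7(q^7)}{E(q)}.
\end{equation}
Put $C_{7,j}(q):=\sum_{n\geq0}a_{7,j}(n)q^n$. Berkovich and Garvan \cite{BG}
showed that the BG-rank of a $7$-core is $-1$, $0$, $1$ or $2$, and that
\begin{equation}\label{extreme}
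C_{7,-1}(q)=q^3\frac{E^3(q^{28})E^2(q^{14})E^3(q^4)}{E^2(q^2)},
\qquad C_{7,2}(q)=q^6F(q^4).
\end{equation}
By parity,
\begin{equation}\label{parity}
C_{7,0}+C_{7,2}=\text{even part of }F,\qquad
C_{7,1}+C_{7,-1}=\text{odd part of }F.
\end{equation}

We use Ramanujan's theta functions
\[
f(a,b):=\sum_{n\in\mathbb Z}a^{n(n+1)/2}b^{n(n-1)/2},\qquad
\ph(q):=f(q,q),\qquad \psi(q):=f(q,q^3),
\]
and the abbreviations
\begin{gather*}
\sigma(q):=\ph(q)\ph(q^7)+4q^2\psi(q^2)\psi(q^{14}),\qquad
G(q):=\frac{E(q^{14})E^3(q^7)E(q^2)}{E(q)},\\
\omega(q):=\psi(q^4)\ph(q^{14})+q^3\psi(q^{28})\ph(q^2).
\end{gather*}
Starting from \eqref{extreme} and \eqref{parity}, Berkovich and Yesilyurt
\cite{BY} proved the following two theorems.

\begin{theorem}\label{T1}
For every $n\geq0$,
\begin{align}
a_7(2n+2)&\geq 2a_7(n),\label{i1}\\
a_7(4n+6)&\geq 10a_7(n),\label{i2}\\
a_{7,0}(n)&\geq 9a_{7,2}(n),\label{i3}\\
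a_{7,1}(n)&\geq 2a_{7,-1}(n),\label{i4}\\
a_7(28n+4r)&=5a_7(14n+2r-1),\quad r=1,2,6,\label{e1}\\
a_7(28n+4r+2)+4a_7(7n+r-1)&=5a_7(14n+2r),\quad r=2,4,5.\label{e2}
\end{align}
\end{theorem}

\begin{theorem}\label{T2}
We have
\begin{align}
C_{7,1}(q)&=qG(q^2)\bigl\{\sigma(q^4)+q^2\psi(q^2)\psi(q^{14})\bigr\},
\label{c1}\\
C_{7,0}(q)&=\omega(q^2)\bigl\{\psi^2(q^4)\ph^2(q^{14})
 +q^6\psi^2(q^{28})\ph^2(q^2)+q^2G(q^2)\bigr\}\label{c0}\\
&\quad+q^2\psi(q^4)\psi^2(q^{14})\ph^3(q^{14})
 +2q^4\psi^3(q^2)\psi^3(q^{14})\notag\\
&\quad+4q^{12}\psi^2(q^{14})\psi^3(q^{28})\ph(q^2).\notag
\end{align}
\end{theorem}

The proofs in \cite{BY} quote six modular equations of degree seven, two
related theta function identities, and two formulas from Berndt's
parametrization of the moduli \cite[Chap.~19]{III}. Other treatments of
Ramanujan's identities of degree seven are due to Liu \cite{Liu} and to
Vasuki and Veeresha \cite{VV}. A second approach to $a_7(n)$ writes $q^2F(q)$
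as a combination of an Eisenstein series and a cusp form \cite{GKS}.
Inequalities then come from estimates for the coefficients of the cusp form.
For results on $7$-cores obtained from modular forms and their coefficients,
see \cite{BY2} and the paper of Kim \cite{Kim}. Alternative proofs of
\eqref{i1} and \eqref{e1} by Garvan are mentioned, but not given, in
\cite{BY}.

Our proof treats the three series $F(q)$, $F(-q)$ and $8q^6F(q^4)$
symmetrically. We define series $x_1,x_2,x_3$ with sum zero, put
$\la=q^2\sqrt{F(q^2)}$, and show that
\begin{equation}\label{three}
\begin{aligned}
q^2F(q)&=8\la^2+\la x_1^2(x_2-x_3),\\
q^2F(-q)&=8\la^2+\la x_2^2(x_3-x_1),\\
8q^8F(q^4)&=8\la^2+\la x_3^2(x_1-x_2).
\end{aligned}
\end{equation}
The first and third lines give the four inequalities and Theorem \ref{T2}.
The sum of the three lines gives \eqref{e1} and \eqref{e2}. Apart from the
facts recalled before Theorem \ref{T1}, which are also the starting point of
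\cite{BY}, we quote only the textbook identities of section 2. None of those
involves the number seven.

The middle line of \eqref{three} is a form of one of Ramanujan's modular
equations, as we explain in section 6. What is offered here is the symmetric
formulation, its short proof, and the observation that it suffices for both
theorems. Three devices in the final deductions come from \cite{BY}: reading
off positivity from the product \eqref{pos}, applying Jacobi's series for
$E^3(q)$ to \eqref{hecke}, and dissecting \eqref{last}.

Section 2 collects the classical background. Section 3 contains three lemmas,
the last of which is \eqref{three}. Theorems \ref{T1} and \ref{T2} are
deduced in sections 4 and 5.

\section{Theta Functions}

All series are formal, and square roots are taken with positive leading
coefficient. The triple $(i,j,k)$ is always one of $(1,2,3)$, $(2,3,1)$,
$(3,1,2)$.

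Jacobi's triple product identity \cite[p.~35, Entry 19]{III} states that
\[
f(a,b)=\prod_{n\geq0}\bigl(1+a(ab)^n\bigr)\bigl(1+b(ab)^n\bigr)
\bigl(1-(ab)^{n+1}\bigr).
\]
It gives the product forms of the three theta constants
\begin{equation}\label{tdef}
\begin{gathered}
t_1(q):=\ph(-q)=\frac{E^2(q)}{E(q^2)},\qquad
t_2(q):=\ph(q)=\frac{E^2(-q)}{E(q^2)},\\
t_3(q):=2q^{1/4}\psi(q^2)=2q^{1/4}\frac{E^2(q^4)}{E(q^2)}.
\end{gathered}
\end{equation}
Since $E(q)E(-q)E(q^4)=E^3(q^2)$, we have
\begin{equation}\label{tprod}
t_1t_2t_3=2q^{1/4}E^3(q^2).
\end{equation}
We need the elementary identities \cite[p.~40, Entry 25]{III}
\begin{align}
\ph(q)&=\ph(q^4)+2q\psi(q^8),&
\ph^2(q)&=\ph^2(q^2)+4q\psi^2(q^4),\label{diss}\\
\psi^2(q)&=\ph(q)\psi(q^2),& t_2^4&=t_1^4+t_3^4,\label{quart}
\end{align}
and two expansions of Jacobi, the second being his four-square theorem
\cite[Thms.~357, 385, 386]{HW}:
\begin{equation}\label{jac}
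E^3(q)=\sum_{n\geq0}(-1)^n(2n+1)q^{n(n+1)/2},\qquad
\ph^4(q)=1+8\sum_{n\geq1,\ 4\nmid n}\frac{nq^n}{1-q^n}.
\end{equation}
The four-square theorem will be used in its familiar differential form
\begin{equation}\label{deriv}
4q\frac{d}{dq}\log\frac{t_j}{t_k}=(-1)^it_i^4.
\end{equation}
For $i=2$ this is immediate from \eqref{jac}, because
$t_3/t_1=2q^{1/4}E^2(q^4)/E^2(q)$. Changing $q$ to $-q$ gives the case $i=1$.
The case $i=3$ follows, since each side of \eqref{deriv} sums to zero over
$i$.

\section{Three Lemmas}

Define
\[
x_i:=(-1)^i\sqrt{t_i(q)\,t_i(q^7)},\qquad
p_i:=\sqrt{\frac{t_i^7(q^7)}{t_i(q)}},\qquad
\la:=q^2\sqrt{F(q^2)}.
\]
These are power series in $q$ with rational coefficients, and we compute in
the field $\mathbb Q((q))$. The first terms of the $x_i$ are
\begin{equation}\label{first}
x_1=-1+q+\cdots,\qquad x_2=1+q+\cdots,\qquad x_3=-2q+\cdots.
\end{equation}
By \eqref{tdef} and \eqref{tprod},
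\begin{gather}
\la p_1=q^2F(q),\qquad \la p_2=q^2F(-q),\qquad \la p_3=8q^8F(q^4),
\label{pF}\\
p_1p_2p_3=8\la^3,\qquad (x_1x_2x_3)^2=4q^2E^3(q^2)E^3(q^{14}),\label{prods}
\end{gather}
and by the first identity in \eqref{quart},
\begin{equation}\label{x23}
-x_2x_3=2q\psi(q)\psi(q^7).
\end{equation}

The first lemma is Guetzlaff's modular equation \cite{Gu}. We prove it by a
standard change of variables.

\begin{lemma}\label{L1}
We have $x_1+x_2+x_3=0$.
\end{lemma}

\begin{proof}
The sum of $q^{(a^2+7b^2)/8}$ over all pairs of odd integers $a,b$ is
$4q\psi(q)\psi(q^7)$. By the symmetry $a\mapsto-a$, the pairs with
$a\equiv b\pmod4$ contribute half of it. Put $b=(m+n)/2$ and $a=b-4n$. These
pairs then correspond bijectively to the integer pairs $(m,n)$ with
$m+n\equiv2\pmod4$, and $a^2+7b^2=2(m^2+7n^2)$. So by \eqref{x23},
\[
-x_2x_3=\sum_{m+n\equiv2\ (\mathrm{mod}\ 4)}q^{(m^2+7n^2)/4}.
\]
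The terms with $m,n$ even make up the odd part of $\ph(q)\ph(q^7)$, which is
$(x_2^2-x_1^2)/2$. By the symmetry $m\mapsto-m$, the terms with $m,n$ odd make
up half of $t_3(q)t_3(q^7)=x_3^2$. Thus $-2x_2x_3=x_2^2-x_1^2+x_3^2$, that is,
$x_1^2=(x_2+x_3)^2$. The sign is fixed by \eqref{first}.
\end{proof}

Next we differentiate this relation, following Jacobi's method for finding
the multiplier of a modular equation.

\begin{lemma}\label{L2}
We have $x_1p_1+x_2p_2+x_3p_3=0$, and there is a series $\mu$ such that
\begin{equation}\label{mu}
x_i^6=\mu p_i-7p_i^2\qquad(i=1,2,3).
\end{equation}
\end{lemma}

\begin{proof}
By definition, $x_ip_i=(-1)^it_i^4(q^7)$ and $x_i^7/p_i=(-1)^it_i^4(q)$. The
first claim is therefore the second identity in \eqref{quart}, at $q^7$.
Applying \eqref{deriv} at $q$ and at $q^7$ gives
\[
8q\frac{d}{dq}\log\frac{x_j}{x_k}=\frac{x_i^7}{p_i}+7x_ip_i,
\qquad\text{so}\qquad
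\frac{x_i^6}{p_i}+7p_i=\frac{8q\,(x_j'x_k-x_jx_k')}{x_1x_2x_3}.
\]
Because $x_1+x_2+x_3=0$, the Wronskian $x_j'x_k-x_jx_k'$ is the same for all
three values of $i$. We take $\mu$ to be the last fraction.
\end{proof}

\begin{lemma}\label{L3}
We have
\begin{gather}
p_i=8\la+x_i^2(x_j-x_k)\qquad(i=1,2,3),\label{key}\\
\la(p_1+p_2+p_3)=10\la^2+\tfrac12(x_1x_2x_3)^2.\label{trace}
\end{gather}
\end{lemma}

\begin{proof}
Put $d_i:=x_i^2(x_j-x_k)$ and
\[
N:=16(x_1x_2x_3)^2,\qquad D:=-4(x_1-x_2)(x_2-x_3)(x_3-x_1).
\]
Fix $i$, and write $x=x_i$ and $\delta=x_j-x_k$. By Lemma \ref{L1},
$x_j=(\delta-x)/2$ and $x_k=-(\delta+x)/2$, so that
\[
d_i=x^2\delta,\qquad N=x^2(x^2-\delta^2)^2,\qquad D=\delta(9x^2-\delta^2).
\]
Hence $D-7d_i=\delta(2x^2-\delta^2)$, $D-8d_i=\delta(x^2-\delta^2)$ and
$9d_i-D=\delta^3$. It follows at once that
\begin{equation}\label{poly}
x_i^6=N+d_i(D-7d_i),\qquad d_i(D-8d_i)^2=N(9d_i-D).
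\end{equation}

The $d_i$ are distinct, since \eqref{first} gives $d_1=1+q+\cdots$,
$d_2=1-q+\cdots$ and $d_3=-8q^2+\cdots$. Also
$\sum x_id_i=\frac14D\sum x_i=0$. Thus $(1,1,1)$ and $(d_1,d_2,d_3)$ span the
plane of vectors $(y_1,y_2,y_3)$ with $\sum x_iy_i=0$. By Lemma \ref{L2} this
plane contains $(p_1,p_2,p_3)$, so
\[
p_i=P+\kappa d_i\qquad(i=1,2,3)
\]
for some $P,\kappa\in\mathbb Q((q))$.

Now \eqref{mu} and \eqref{poly} express $x_i^6$ in two ways as a quadratic
polynomial in $d_i$. Two quadratics that agree at three points are equal, and
therefore
\[
\mu(P+\kappa T)-7(P+\kappa T)^2=N+T(D-7T)
\]
identically in $T$. The leading coefficients give $\kappa=\pm1$. Since
$p_1-p_3$ and $d_1-d_3$ both have constant term $1$, we get $\kappa=1$.
Setting $T=-P$ yields
\begin{equation}\label{NP}
N=P(D+7P).
\end{equation}

The second identity in \eqref{poly} exhibits the three roots of a cubic:
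\begin{equation}\label{cubic}
64(T-d_1)(T-d_2)(T-d_3)=T(D-8T)^2-N(9T-D).
\end{equation}
Set $T=-P$ here as well. By \eqref{NP},
\[
64p_1p_2p_3=P\bigl\{(D+8P)^2-(D+7P)(D+9P)\bigr\}=P^3.
\]
So $P^3=(8\la)^3$ by \eqref{prods}. The only cube root of unity in
$\mathbb Q((q))$ is $1$, hence $P=8\la$. This proves \eqref{key}.

Finally, the coefficient of $T^2$ in \eqref{cubic} shows that
$d_1+d_2+d_3=D/4$. Using \eqref{NP} again,
\[
\la(p_1+p_2+p_3)=\frac P8\Bigl(3P+\frac D4\Bigr)=\frac{5P^2+N}{32},
\]
which is \eqref{trace}.
\end{proof}

In view of \eqref{pF}, multiplying \eqref{key} by $\la$ gives \eqref{three}.

\section{Proof of Theorem \ref{T1}}

Write $A\succeq B$ if the series $A-B$ has nonnegative coefficients. Let $u$
and $v$ be the even and odd parts of $x_2$. Since $x_1(q)=-x_2(-q)$, Lemma
\ref{L1} gives
\[
x_1=v-u,\qquad x_2=u+v,\qquad x_3=-2v.
\]
The first identity in \eqref{diss}, at $q$ and at $q^7$, shows that
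$x_2^2=\ph(q)\ph(q^7)=\sigma(q^4)+2q\omega(q^2)$. From this and the
definition of $x_3$,
\begin{equation}\label{uv}
u^2+v^2=\sigma(q^4),\qquad uv=q\omega(q^2),\qquad
v^2=q^2\psi(q^2)\psi(q^{14}).
\end{equation}
By \eqref{tdef} and the triple product identity,
\begin{align}
\la(u+v)&=q^2E^4(q^{14})\prod_{n\geq1}(1+q^{2n-1})(1+q^{14n-7})\label{pos}\\
&=q^2f(q,q^{13})f(q^3,q^{11})f(q^5,q^9)\ph(q^7)\succeq0.\notag
\end{align}
As $\la$ is even, $\la u$ and $\la v$ are the even and odd parts of this
series. Consequently
\begin{equation}\label{allpos}
\la u,\quad \la v,\quad u^2+v^2,\quad uv,\quad v^2\ \succeq\ 0.
\end{equation}
From $v=-x_3/2$, \eqref{tdef} and \eqref{extreme} we also have
\begin{equation}\label{lv}
\la v=q^3G(q^2),\qquad \la v^3=q^2C_{7,-1}(q).
\end{equation}

Recall that $\la^2=q^4F(q^2)$. The third line of \eqref{three} now reads
\begin{equation}\label{third}
\la uv^2=q^4F(q^2)-q^8F(q^4).
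\end{equation}
In the first line,
\[
x_1^2(x_2-x_3)=(u-v)^2(u+3v)=u(u^2+v^2)+v(u^2+3v^2)-6uv^2.
\]
Eliminating $\la uv^2$ by \eqref{third}, we obtain
\begin{equation}\label{main}
q^2F(q)=2q^4F(q^2)+6q^8F(q^4)+\la u\,(u^2+v^2)+\la v\,(u^2+3v^2).
\end{equation}

By \eqref{allpos}, it follows that $F(q)\succeq2q^2F(q^2)+6q^6F(q^4)$. This
proves \eqref{i1}. It also gives $F(q^2)\succeq2q^4F(q^4)$, and hence
$F(q)\succeq10q^6F(q^4)$, which proves \eqref{i2}. Taking even parts and using
\eqref{extreme} and \eqref{parity}, we get
$C_{7,0}+C_{7,2}\succeq10C_{7,2}$. This is \eqref{i3}.

The last term of \eqref{main} is odd, and the other terms on the right are
even. So \eqref{parity} and \eqref{lv} give
\begin{equation}\label{C71}
q^2C_{7,1}(q)=\la v\,(u^2+2v^2).
\end{equation}
Therefore $q^2(C_{7,1}-2C_{7,-1})=(\la u)(uv)\succeq0$, which is \eqref{i4}.

For the linear relations, substitute \eqref{pF} and \eqref{prods} into
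\eqref{trace}:
\begin{equation}\label{hecke}
\tfrac12\{F(q)+F(-q)\}+4q^6F(q^4)=5q^2F(q^2)+E^3(q^2)E^3(q^{14}).
\end{equation}
Triangular numbers are congruent to $0$, $1$, $3$ or $6$ modulo $7$. Hence, by
\eqref{jac}, the last product has no term $q^{2m}$ with
$m\equiv2,4,5\pmod7$. For such $m$,
\[
a_7(2m)+4a_7\Bigl(\frac{m-3}{2}\Bigr)=5a_7(m-1),
\]
where the second term is omitted when $m$ is even. The choice $m=14n+2r$ with
$r=1,2,6$ gives \eqref{e1}. The choice $m=14n+2r+1$ with $r=2,4,5$ gives
\eqref{e2}. \qed

\section{Proof of Theorem \ref{T2}}

Formula \eqref{c1} is \eqref{C71}, rewritten by means of \eqref{uv} and
\eqref{lv}.

For \eqref{c0} we use the case $i=3$ of \eqref{key}, namely
$p_3/8=\la-uv^2$, in two ways. Multiplied by $\la$, it is \eqref{third}.
Multiplied by $v$, it is $q^7\psi^4(q^{14})=\la v-uv^3$, because
$2vp_3=t_3^4(q^7)$. Insert \eqref{uv} and \eqref{lv} into these two
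identities, cancel the common powers of $q$, and replace $q^2$ by $q$. The
results are
\[
F(q)=q^2F(q^2)+G(q)\omega(q),\qquad
G(q)=q^2\psi^4(q^7)+\psi(q)\psi(q^7)\omega(q).
\]
Applying the first at $q$ and at $q^2$, and then the second, we find that
\begin{equation}\label{last}
F(q)-q^6F(q^4)=q^2G(q^2)\omega(q^2)+q^2\psi^4(q^7)\omega(q)
+\psi(q)\psi(q^7)\omega^2(q).
\end{equation}
By \eqref{extreme} and \eqref{parity}, the even part of the left side is
$C_{7,0}(q)$. The first term on the right is even. The factors of the other
two terms split into even and odd parts as follows:
\begin{align*}
\omega(q)&=\psi(q^4)\ph(q^{14})+q^3\psi(q^{28})\ph(q^2),\\
\psi^4(q^7)&=\psi^2(q^{14})\ph^2(q^{14})+4q^7\psi^2(q^{14})\psi^2(q^{28}),\\
\omega^2(q)&=\bigl\{\psi^2(q^4)\ph^2(q^{14})+q^6\psi^2(q^{28})\ph^2(q^2)\bigr\}
 +2q^3\psi^2(q^2)\psi^2(q^{14}),\\
\psi(q)\psi(q^7)&=\omega(q^2)+q\psi(q^2)\psi(q^{14}).
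\end{align*}
The first line is the definition of $\omega$, and the next two follow from
\eqref{diss} and \eqref{quart}. The fourth follows from \eqref{uv}, since
$q\psi(q)\psi(q^7)=uv+v^2$ by \eqref{x23}. Thus the second term on the right
of \eqref{last} has even part
\[
q^2\psi(q^4)\psi^2(q^{14})\ph^3(q^{14})
+4q^{12}\psi^2(q^{14})\psi^3(q^{28})\ph(q^2),
\]
and the third has even part
\[
\omega(q^2)\bigl\{\psi^2(q^4)\ph^2(q^{14})+q^6\psi^2(q^{28})\ph^2(q^2)\bigr\}
+2q^4\psi^3(q^2)\psi^3(q^{14}).
\]
Adding these to $q^2G(q^2)\omega(q^2)$ gives \eqref{c0}. \qed

\section{Concluding Remarks}

In Ramanujan's notation,
\[
\alpha=\frac{t_3^4(q)}{t_2^4(q)},\qquad
\beta=\frac{t_3^4(q^7)}{t_2^4(q^7)},\qquad
m=\frac{t_2^2(q)}{t_2^2(q^7)}.
\]
Dividing the case $i=2$ of \eqref{key} by $p_2$ turns it into his formula for
the multiplier of degree seven \cite[p.~314, Entry 19]{III},
\[
1-4\Bigl(\frac{\beta^7(1-\beta)^7}{\alpha(1-\alpha)}\Bigr)^{1/24}
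=m\Bigl(\{(1-\alpha)(1-\beta)\}^{1/8}-(\alpha\beta)^{1/8}\Bigr).
\]
This notation singles out $t_2$, and so it hides the cyclic symmetry. With the
symmetry restored, three identities that receive separate proofs in \cite{BY}
are all seen in Lemma \ref{L3}. The formula for $F(q)-8q^6F(q^4)$ given there
corresponds to the difference of the cases $i=1$ and $i=3$. Lemma 3.2 of that
paper is the case $i=3$, and its Lemma 3.3, our \eqref{hecke}, is the sum over
$i$.

\begin{thebibliography}{99}

\bibitem{BG}
A.~Berkovich and F.~G.~Garvan, \emph{The BG-rank of a partition and its
applications}, Adv. in Appl. Math. \textbf{40} (2008), 377--400.

\bibitem{BY}
A.~Berkovich and H.~Yesilyurt, \emph{New identities for $7$-cores with
prescribed BG-rank}, Discrete Math. \textbf{308} (2008), 5246--5259;
arXiv:math/0603150.

\bibitem{BY2}
A.~Berkovich and H.~Yesilyurt, \emph{On the representations of integers by the
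sextenary quadratic form $x^2+y^2+z^2+7s^2+7t^2+7u^2$ and $7$-cores},
J. Number Theory \textbf{129} (2009); arXiv:0804.2038.

\bibitem{III}
B.~C.~Berndt, \emph{Ramanujan's Notebooks, Part III}, Springer-Verlag,
New York, 1991.

\bibitem{GKS}
F.~Garvan, D.~Kim and D.~Stanton, \emph{Cranks and $t$-cores}, Invent. Math.
\textbf{101} (1990), 1--17.

\bibitem{Gu}
C.~Guetzlaff, \emph{Aequatio modularis pro transformatione functionum
ellipticarum septimi ordinis}, J. Reine Angew. Math. \textbf{12} (1834),
173--177.

\bibitem{HW}
G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the Theory of Numbers},
5th ed., Clarendon Press, Oxford, 1979.

\bibitem{Kim}
B.~Kim, \emph{On inequalities and linear relations for $7$-core partitions},
Discrete Math. \textbf{310} (2010), 861--868.

\bibitem{Liu}
Z.-G.~Liu, \emph{Some Eisenstein series identities related to modular
equations of the seventh order}, Pacific J. Math. \textbf{209} (2003),
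103--130.

\bibitem{VV}
K.~R.~Vasuki and R.~G.~Veeresha, \emph{On Ramanujan's modular equation of
degree $7$}, J. Number Theory \textbf{153} (2015), 304--308.

\end{thebibliography}

\end{document}
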